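\documentclass{article}
\usepackage{geometry}
\usepackage[sc]{mathpazo}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title{Location of small optimal obstacles for the first\\ Dirichlet eigenvalue: a proof by comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K_\e$ be a compact set of measure $\e$ whose removal from a box $D$ raises the first Dirichlet eigenvalue as little as possible. Noris, Siclari and Verzini proved that, as $\e\to0$, the Hausdorff limits of $K_\e$ consist of points of $\partial D$ where the gradient of the first eigenfunction of $D$ is smallest. We give a short proof of their theorem, which uses no capacities, no spectral perturbation theory and no free boundary regularity. One domain variation bounds the difference quotients of the optimal eigenvalue with respect to $\e$. This bound implies a comparison principle, and a harmonic barrier then locates the obstacle. The same tools give the asymptotics of the optimal eigenvalues and eigenfunctions.
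\end{abstract}
\noindent
{\footnotesize \textbf{AMS-Subject Classification}. 49Q10, 35P15, 35B51, 35R35.}

\section{Introduction}\label{sec_intro}

Optimal shapes for spectral problems in a box are rarely explicit, even when their existence and regularity are well understood; see \cite{H} for a general account. One can often say more when the volume constraint is close to an extreme value, since the unknown set then concentrates and the question becomes where it does so. This paper deals with the first Dirichlet eigenvalue in the presence of a small obstacle. For this problem the question was answered by Noris, Siclari and Verzini \cite{NSV}, and our purpose is to reach their answer by elementary means.
\bigskip

Let $D\subset\R^N$, $N\ge2$, be a bounded, connected open set of class $C^{2,\alpha}$, with outer unit normal $\nu$. For an open set $\Omega\subset D$ we write $\la_1(\Omega)$ for the first eigenvalue of the Dirichlet Laplacian, and we extend functions of $H^1_0(\Omega)$ by zero. For $0\le\e<|D|$ let
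\begin{equation}\label{problem}
\la_\e:=\inf\{\la_1(\Omega):\ \Omega\subset D\text{ open},\ |\Omega|\le|D|-\e\}.
\end{equation}
The infimum is attained (see Appendix \ref{sec_app}). For each $\e$ we fix an arbitrary minimizer and call $\phi_\e$ its first eigenfunction, taken continuous, nonnegative and with $\norm{\phi_\e}_{L^2(D)}=1$. The optimal set and the optimal obstacle are
\begin{equation}\label{def_K}
\Omega_\e:=\{x\in D:\phi_\e(x)>0\},\qquad K_\e:=\overline{D\setminus\Omega_\e},
\end{equation}
and they satisfy $|K_\e|=|D\setminus\Omega_\e|=\e$. In particular $\Omega_0=D$, the eigenvalue $\la_0=\la_1(D)$ is simple, and $\phi_0\in C^2(\overline D)$. We set
\[
m:=\min_{\partial D}|\nabla\phi_0|,\qquad M:=\{x\in\partial D:|\nabla\phi_0(x)|=m\}.
\]
The main result of \cite{NSV} (Theorem 1.1 there) reads as follows.

\begin{theorem}\label{theo_sets}
With the above assumptions and notation,
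\begin{equation}\label{eq_main}
\lim_{\e\to0^+}\ \max_{x\in K_\e}\dist(x,M)=0.
\end{equation}
Consequently, every sequence $\e\to0^+$ has a subsequence along which $K_\e$ converges in the Hausdorff distance to a non-empty compact set $K_0$, and $\e^{-1}\chi_{K_\e}$ converges weakly-$*$ to a positive Radon measure $\mu_0$. All such limits satisfy
\[
\mu_0(K_0)=1\qquad\text{and}\qquad \supp\mu_0\subset K_0\subset M\subset\partial D.
\]
\end{theorem}

The delicate assertion is $K_0\subset M$. A first order expansion of $\la_\e$ locates $\supp\mu_0$, but it does not detect parts of $K_\e$ of volume $o(\e)$. In \cite{NSV} the expansion is derived from a quantitative spectral stability theorem and from sharp estimates of a relative capacity. The small parts are then controlled through the free boundary. This takes a uniform Lipschitz bound, the Bernoulli condition in viscosity form, a nondegeneracy estimate, and the improvement of flatness theorems of \cite{DS,CLS}, which lead to $C^{1,1/2}$ estimates uniform in $\e$. We are not aware of another proof.

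Our proof of Theorem \ref{theo_sets} needs none of these ingredients, nor the expansion itself. Instead of estimating only $\la_\e-\la_0$, we show that \emph{all} difference quotients of $\e\mapsto\la_\e$ near $0$ are at most $m^2+o(1)$. Thus deleting a part of the obstacle, however small, gains at most $m^2+o(1)$ per unit volume. On the other hand, if $v$ is a suitable subsolution, replacing $\phi_\e$ with $\max\{\phi_\e,v\}$ gains at least the integral of $|\nabla v|^2$ over the deleted part. So a subsolution whose slope exceeds $m$ by a fixed amount must stay below $\phi_\e$. Near a point of $\partial D\setminus M$, a small perturbation of $\phi_0$ is such a subsolution.

Once the obstacles are located, the behaviour of the eigenpairs follows quickly.

\begin{theorem}\label{theo_eigen}
As $\e\to0^+$,
\begin{align}
\la_\e-\la_0&=m^2\e+o(\e),\label{exp_la}\\
\int_D|\nabla(\phi_\e-\phi_0)|^2\,dx&=m^2\e+o(\e),\label{exp_D}\\
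\int_{\Omega_\e}|\nabla(\phi_\e-\phi_0)|^2\,dx&=o(\e).\label{exp_Om}
\end{align}
Moreover, $\phi_\e\to\phi_0$ in $C^{0,\beta}(\overline D)$ for every $\beta\in(0,1)$.
\end{theorem}

\begin{remark}
Formula \eqref{exp_la} and the H\"older convergence are contained in \cite[Theorem 1.3]{NSV}. In the arXiv version of that theorem, the right-hand sides of \eqref{exp_D} and \eqref{exp_Om} are given as $2m^2\e+o(\e)$ and $m^2\e+o(\e)$. These two values need to be corrected as above, as the case $D=B_1(0)$ confirms. There $m>0$, and by the Faber--Krahn inequality we may take $\Omega_\e=B_R(0)$, with $1-R=O(\e)$ and $\phi_\e(x)=R^{-N/2}\phi_0(x/R)$. Hence the integral in \eqref{exp_Om} is $O(\e^2)$.
\end{remark}

\begin{remark}
The individual tools are classical. Trading a volume constraint for a penalization goes back to Aguilera, Alt and Caffarelli \cite{AAC}; for problem \eqref{problem} at fixed $\e$, see \cite{BHP,BL,RTV}. Brian\c{c}on and Lamboley \cite[Section 2]{BL} use both the inner variation formula of Proposition \ref{prop_slope} and, in interior balls, the replacement of $\phi_\e$ by a solution of $-\Delta v=\la_\e\phi_\e$, with the energy computation of Proposition \ref{prop_comp}. We also use Rellich's identity, the truncation method of De Giorgi and Stampacchia and, for Theorem \ref{theo_eigen} only, a barrier version of the Lipschitz estimate of Alt and Caffarelli \cite{AC}. What shortens the proof is to perform the variation across $\partial D$ at a point of $M$. This gives the sharp penalization constant, uniformly in $\e$, from $H^1$ convergence alone.
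\end{remark}

Section \ref{sec_slope} contains the bound on the difference quotients. In Section \ref{sec_comp} we deduce the comparison principle and prove Theorem \ref{theo_sets}. Section \ref{sec_eigen}, on which the main theorem does not depend, proves Theorem \ref{theo_eigen}. The results that we quote are stated in Appendix \ref{sec_app}.

\section{Marginal cost of the obstacle}\label{sec_slope}

In this section we estimate how fast $\la_\e$ can grow with $\e$. The only information that we need on the minimizers is the following.

\begin{lemma}\label{lem_H1}
As $\e\to0^+$, we have $\la_\e\to\la_0$ and $\phi_\e\to\phi_0$ strongly in $H^1_0(D)$.
\end{lemma}
\begin{proof}
Clearly $\la_\e\ge\la_0$. If $0\not\equiv\psi\in C_c^\infty(D)$, the set $\{\psi\ne0\}$ is admissible in \eqref{problem} for small $\e$, so $\limsup\la_\e$ is at most the Rayleigh quotient of $\psi$. By density, $\la_\e\to\la_0$. Any weak limit point of $\phi_\e$ in $H^1_0(D)$ is then nonnegative, has unit $L^2$ norm and has Dirichlet energy at most $\la_0$, so it equals $\phi_0$. The convergence is strong because the energies converge.
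\end{proof}

\begin{proposition}\label{prop_slope}
For every $\kappa>m^2$ there exists $\delta>0$ such that
\[
\la_{\e+s}\le\la_\e+\kappa s\qquad\text{for all }\e,s\in[0,\delta].
\]
\end{proposition}
\begin{proof}
Pick $p\in M$ and let $e:=\nu(p)$. Let $B$ be a ball centered at $p$ such that $e\cdot\nu>0$ and $|\nabla\phi_0|^2<\kappa$ on $\partial D\cap B$, and fix $\zeta\in C_c^\infty(B)$ with $\zeta\ge0$ and $\zeta(p)>0$. For small $t\ge0$, the map
\[
T_t(x):=x+t\zeta(x)e
\]
is a diffeomorphism of $\R^N$ which preserves $B$ and is the identity outside $B$. A point moving within $B$ in the direction $e$ can cross $\partial D$ only outwards, so $T_t^{-1}(D)\subset D$. We use the competitor $T_t^{-1}(\Omega_\e)\subset D$, with the test function $u_t:=\phi_\e\circ T_t$.

We have $\det DT_t=1+t\partial_e\zeta$ and $\nabla u_t=(\nabla\phi_\e)\circ T_t+t\,\big((\partial_e\phi_\e)\circ T_t\big)\nabla\zeta$. Changing variables, we obtain $\int_Du_t^2\,dx=1+O(t)$ and
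\begin{equation}\label{eq_variation}
\sigma_\e(t):=|\Omega_\e|-|T_t^{-1}(\Omega_\e)|=a_\e t+O(t^2),\qquad
\int_D\big(|\nabla u_t|^2-\la_\e u_t^2\big)\,dx=b_\e t+O(t^2),
\end{equation}
where
\[
a_\e:=\int_{\Omega_\e}\partial_e\zeta\,dx,\qquad b_\e:=\int_DX_\e\cdot\nabla\zeta\,dx,\qquad
X_\e:=2\,\partial_e\phi_\e\,\nabla\phi_\e-\big(|\nabla\phi_\e|^2-\la_\e\phi_\e^2\big)e .
\]
The remainders depend only on $\zeta$, $|D|$ and a bound for $\la_\e=\int_D|\nabla\phi_\e|^2dx$, so they are uniform for small $\e$.

Since $|D\setminus\Omega_\e|=\e$, we have $a_\e\to a_0$, and Lemma \ref{lem_H1} gives $b_\e\to b_0$. The equation $-\Delta\phi_0=\la_0\phi_0$ implies $\operatorname{div}X_0=0$ in $D$. On $\partial D$ we have $\phi_0=0$ and $\nabla\phi_0=-|\nabla\phi_0|\nu$, so $X_0\cdot\nu=|\nabla\phi_0|^2e\cdot\nu$. By the divergence theorem,
\[
a_0=\int_{\partial D}\zeta\,e\cdot\nu\,d\mathcal H^{N-1}>0,\qquad
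b_0=\int_{\partial D}|\nabla\phi_0|^2\zeta\,e\cdot\nu\,d\mathcal H^{N-1}<\kappa a_0 .
\]
Hence, by \eqref{eq_variation}, there exists $t_0>0$ such that, for all $\e,t\in[0,t_0]$,
\[
\sigma_\e(t)\ge\frac{a_0t}{2}\qquad\text{and}\qquad
\la_{\e+\sigma_\e(t)}\le\frac{\int_D|\nabla u_t|^2\,dx}{\int_Du_t^2\,dx}\le\la_\e+\kappa\,\sigma_\e(t).
\]
The function $\sigma_\e$ is continuous and vanishes at $0$, so it takes every value in $[0,a_0t_0/2]$. The statement follows with $\delta:=\min\{t_0,a_0t_0/2\}$.
\end{proof}

\section{Comparison principle and location of the obstacles}\label{sec_comp}

We now turn Proposition \ref{prop_slope} into pointwise lower bounds for $\phi_\e$. Our barriers are built from the solution $h_\e\in H^1_0(D)$ of
\begin{equation}\label{def_h}
-\Delta h_\e=\la_\e\phi_\e\quad\text{in }D.
\end{equation}
From now on, $c$, $c'$ and $C$ denote positive constants independent of $\e$, for $\e$ small.

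\begin{lemma}\label{lem_h}
We have $0\le\phi_\e\le h_\e$ in $D$, and $h_\e\to\phi_0$ in $C^1(\overline D)$ as $\e\to0^+$. In particular, $\phi_\e$ is continuous in $\overline D$ and vanishes on $\partial D$.
\end{lemma}
\begin{proof}
Since $-\Delta\phi_\e\le\la_\e\phi_\e$ in $D$, the weak maximum principle gives $\phi_\e\le h_\e$. By the $L^p$ estimates, if $\phi_\e$ is bounded in $L^p(D)$, with $2\le p<\infty$, then $h_\e$ is bounded in $W^{2,p}(D)$. Sobolev's embedding and $0\le\phi_\e\le h_\e$ then improve the exponent. Starting from $p=2$, we reach some $p>N$ in finitely many steps, so $h_\e$ is precompact in $C^1(\overline D)$. Finally, $h_\e\to\phi_0$ in $H^1_0(D)$ because $\la_\e\phi_\e\to\la_0\phi_0$ in $L^2(D)$.
\end{proof}

\begin{proposition}\label{prop_comp}
For every $\kappa>m^2$ there exists $\e_\kappa>0$ with the following property. Let $0<\e<\e_\kappa$, and let $v\in H^1(D)\cap C(\overline D)$ satisfy
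\[
v\le h_\e\ \text{ in }D,\qquad -\Delta v\le\la_\e\phi_\e\ \text{ weakly in }\omega:=\{x\in D:v(x)>\phi_\e(x)\}.
\]
Then
\begin{equation}\label{ineq_key}
\int_D|\nabla(v-\phi_\e)^+|^2\,dx\le\kappa\,|\omega\setminus\Omega_\e|.
\end{equation}
If in addition $|\nabla v|^2>\kappa$ a.e.\ in $\omega$, then $v\le\phi_\e$ in $D$.
\end{proposition}
\begin{proof}
Set $\eta:=(v-\phi_\e)^+$, $w:=\phi_\e+\eta=\max\{\phi_\e,v\}$ and $Z:=\omega\setminus\Omega_\e$. Since $0\le\eta\le w\le h_\e$, the continuous functions $\eta$ and $w$ vanish on $\partial D$. Therefore $\eta\in H^1_0(\omega)$ and $w\in H^1_0(\Omega_\e\cup\omega)$, see Remark \ref{rem_H10}. We write $\nabla\phi_\e=\nabla v-\nabla\eta$ in $\omega$ and test the inequality for $v$ with $\eta$, to get
\begin{align*}
\int_D|\nabla w|^2\,dx&=\la_\e+2\int_D\nabla v\cdot\nabla\eta\,dx-\int_D|\nabla\eta|^2\,dx\\
&\le\la_\e\int_D(\phi_\e^2+2\phi_\e\eta)\,dx-\int_D|\nabla\eta|^2\,dx
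\le\la_\e\int_Dw^2\,dx-\int_D|\nabla\eta|^2\,dx.
\end{align*}
The open set $\Omega_\e\cup\omega$ has measure $|D|-(\e-|Z|)$, so the left-hand side is at least $\la_{\e-|Z|}\int_Dw^2\,dx$. Fix $\kappa'\in(m^2,\kappa)$. For $\e$ small, independently of $v$, Proposition \ref{prop_slope} yields
\[
\int_D|\nabla\eta|^2\,dx\le(\la_\e-\la_{\e-|Z|})\int_Dw^2\,dx\le\kappa'|Z|\int_Dh_\e^2\,dx.
\]
Since $\int_Dh_\e^2\,dx\to1$, this proves \eqref{ineq_key}.

As $\phi_\e=0$ on $Z$, we have $\nabla\eta=\nabla v$ a.e.\ in $Z$, and \eqref{ineq_key} gives $\int_Z|\nabla v|^2\,dx\le\kappa|Z|$. If $|\nabla v|^2>\kappa$ a.e.\ in $\omega$, this forces $|Z|=0$. Then $\eta\equiv0$, again by \eqref{ineq_key}.
\end{proof}

We apply the proposition twice, each time to $h_\e$ minus a nonnegative harmonic function. The first time, that function is a constant.

\begin{lemma}\label{lem_unif}
As $\e\to0^+$, we have $\tau_\e:=\max_{\overline D}(h_\e-\phi_\e)\to0$. Hence $\phi_\e\to\phi_0$ uniformly in $\overline D$.
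\end{lemma}
\begin{proof}
For $t\ge0$ let
\[
\eta_t:=(h_\e-t-\phi_\e)^+,\qquad A(t):=|\{\eta_t>0\}|,\qquad F(t):=\int_D\eta_t\,dx=\int_t^\infty A(s)\,ds.
\]
Inequality \eqref{ineq_key}, with $v=h_\e-t$ and $\kappa=m^2+1$, gives $\norm{\nabla\eta_t}_{L^2}^2\le\kappa A(t)$, and thus $\norm{\nabla\eta_t}_{L^1}\le\sqrt\kappa\,A(t)$. By the inequalities of H\"older and Sobolev,
\[
F(t)\le A(t)^{1/N}\norm{\eta_t}_{L^{N/(N-1)}}\le CA(t)^{1/N}\norm{\nabla\eta_t}_{L^1}\le CA(t)^{(N+1)/N}.
\]
On $[0,\tau_\e)$ the function $F$ is positive and Lipschitz, with $F'=-A$ a.e., so this reads $(F^{1/(N+1)})'\le-c$. Integrating, we find
\[
(c\,\tau_\e)^{N+1}\le F(0)=\norm{h_\e-\phi_\e}_{L^1(D)},
\]
which tends to $0$ by Lemmas \ref{lem_H1} and \ref{lem_h}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo_sets}]
Let $\e_n\to0^+$ and let $x_n\in D\setminus\Omega_{\e_n}$ converge to a point $x_0$. By \eqref{def_K} and the compactness of $\overline D$, to prove \eqref{eq_main} it suffices to show that $x_0\in M$. Since $\phi_{\e_n}(x_n)=0$, Lemma \ref{lem_unif} gives $\phi_0(x_0)=0$, that is, $x_0\in\partial D$.

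Suppose that $|\nabla\phi_0(x_0)|>m$, and choose $\kappa>m^2$ and $r>0$ such that
\begin{equation}\label{ineq_steep}
|\nabla\phi_0|^2>\kappa\quad\text{in }\overline D\cap\overline{B_{2r}(x_0)}.
\end{equation}
Take a smooth function $\psi\ge0$ on $\R^N$ whose zero set is $\overline{B_r(x_0)}$, and let $H\in C^2(\overline D)$ be harmonic in $D$ with $H=\psi$ on $\partial D$. By \eqref{ineq_steep}, $\psi>0$ on $M$, so $H>0$ in $D$ by the strong maximum principle. Thus $H$ is positive on the compact set $\overline D\setminus B_{2r}(x_0)$. Multiplying $\psi$ by a constant, we may assume that $H\ge1$ there.

Consider the barrier
\[
v_n:=h_{\e_n}-\tau_{\e_n}H.
\]
It satisfies $v_n\le h_{\e_n}$ and $-\Delta v_n=\la_{\e_n}\phi_{\e_n}$ in $D$, and $v_n\to\phi_0$ in $C^1(\overline D)$ by Lemmas \ref{lem_h} and \ref{lem_unif}. Outside $B_{2r}(x_0)$ we have $v_n\le h_{\e_n}-\tau_{\e_n}\le\phi_{\e_n}$. Inside, \eqref{ineq_steep} gives $|\nabla v_n|^2>\kappa$ for large $n$. By Proposition \ref{prop_comp}, $v_n\le\phi_{\e_n}$ in the whole of $D$, and in particular $v_n(x_n)\le0$.

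Let $y_n$ be a point of $\partial D$ nearest to $x_n$, so that $x_n=y_n-d_n\nu(y_n)$ with $d_n>0$, and $y_n\to x_0$. For large $n$ we have $y_n\in B_r(x_0)$, hence $v_n(y_n)=0$. By the mean value theorem and the $C^1$ convergence,
\[
0\ge\frac{v_n(x_n)-v_n(y_n)}{d_n}\longrightarrow-\nabla\phi_0(x_0)\cdot\nu(x_0)=|\nabla\phi_0(x_0)|>0.
\]
This contradiction proves \eqref{eq_main}.

The sets $K_\e$ are non-empty compact subsets of $\overline D$, and $\e^{-1}\chi_{K_\e}\,dx$ are probability measures on $\overline D$. By the selection theorems of Blaschke and Prokhorov, along a subsequence they converge to a non-empty compact set $K_0$ and to a probability measure $\mu_0$. For any such limits, \eqref{eq_main} gives $K_0\subset M$, while
\[
\int_{\overline D}\dist(x,K_0)\,d\mu_0=\lim\frac1\e\int_{K_\e}\dist(x,K_0)\,dx=0.
\]
Hence $\supp\mu_0\subset K_0$ and $\mu_0(K_0)=1$.
\end{proof}

\section{Asymptotics of the optimal eigenpairs}\label{sec_eigen}

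This section is devoted to Theorem \ref{theo_eigen}. The H\"older convergence rests on a uniform Lipschitz bound, which is one more consequence of Proposition \ref{prop_comp}.

\begin{lemma}\label{lem_lip}
For small $\e$, we have $\norm{\nabla\phi_\e}_{L^\infty(\R^N)}\le C$.
\end{lemma}
\begin{proof}
Let $x\in\Omega_\e$ and $d:=\dist(x,\partial\Omega_\e)$. Since $-\Delta\phi_\e=\la_\e\phi_\e$ in $B_d(x)$ and $\la_\e d^2\le C$, Harnack's inequality gives
\begin{equation}\label{ineq_harnack}
c\,\phi_\e(x)\le\phi_\e\le C\phi_\e(x)\quad\text{in }\overline{B_{d/2}(x)}.
\end{equation}
We claim that $\phi_\e(x)\le Cd$. If $\dist(x,\partial D)\le2d$, then $\phi_\e(x)\le h_\e(x)\le Cd$ by Lemma \ref{lem_h}.

Otherwise $\overline{B_{2d}(x)}\subset D$. Let $v$ be the continuous radial function which equals $c\,\phi_\e(x)$ in $\overline{B_{d/2}(x)}$, vanishes outside $B_{2d}(x)$, and is harmonic in the annulus between them. In this annulus $|\nabla v|\ge c'\phi_\e(x)/d$, by scaling. By \eqref{ineq_harnack} the set $\{v>\phi_\e\}$ lies in the annulus, and so $v\le h_\e$, because $h_\e$ is superharmonic and $h_\e\ge\phi_\e$. That set is not empty, since it contains a point of $\partial\Omega_\e\cap\partial B_d(x)$. Proposition \ref{prop_comp}, with $\kappa=m^2+1$, then forces $c'\phi_\e(x)/d\le\sqrt\kappa$, which is the claim.

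By the claim, \eqref{ineq_harnack} and the interior gradient estimate,
\[
|\nabla\phi_\e(x)|\le C\,(d^{-1}+\la_\e d)\sup_{B_{d/2}(x)}\phi_\e\le C.
\]
Since $\nabla\phi_\e=0$ a.e.\ outside $\Omega_\e$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo_eigen}]
The convergence in $C^{0,\beta}(\overline D)$ follows by interpolation from Lemmas \ref{lem_unif} and \ref{lem_lip}.

Let $\rho_\e:=\norm{\nabla(\phi_\e-\phi_0)}_{L^2(D)}$, which is positive and tends to $0$, and let $f_\e:=(\phi_\e-\phi_0)/\rho_\e$. Expanding the squares and using the equation of $\phi_0$, we obtain
\begin{equation}\label{eq_identity}
\la_\e-\la_0=\rho_\e^2\Big(1-\la_0\int_Df_\e^2\,dx\Big),\qquad
\int_Df_\e\phi_0\,dx=-\frac{\rho_\e}{2}\int_Df_\e^2\,dx .
\end{equation}
Let $f$ be a weak limit point of $f_\e$ in $H^1_0(D)$. By \eqref{eq_main}, any $\psi\in C_c^\infty(D)$ is supported in $\Omega_\e$ for small $\e$, and then
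\[
\int_D(\nabla f_\e\cdot\nabla\psi-\la_0f_\e\psi)\,dx=\frac{\la_\e-\la_0}{\rho_\e}\int_D\phi_\e\psi\,dx=O(\rho_\e).
\]
Hence $f$ is a multiple of $\phi_0$. By \eqref{eq_identity} it is also orthogonal to $\phi_0$, so $f=0$. It follows that $f_\e\to0$ in $L^2(D)$. Now \eqref{eq_identity} and Proposition \ref{prop_slope} give
\[
\int_{K_\e}|\nabla\phi_0|^2\,dx+\int_{\Omega_\e}|\nabla(\phi_\e-\phi_0)|^2\,dx
=\rho_\e^2=(1+o(1))(\la_\e-\la_0)\le m^2\e+o(\e).
\]
By \eqref{eq_main}, the first integral equals $m^2\e+o(\e)$. This proves \eqref{exp_la}, \eqref{exp_D} and \eqref{exp_Om} at once.
\end{proof}

\appendix
\section{Quoted results}\label{sec_app}

From the literature on problem \eqref{problem} we take only the following statement, which is what makes the definition \eqref{def_K} meaningful. It contains no estimate uniform in $\e$.

\begin{proposition}[{\cite{BHP}, see also \cite[Proposition 1.1]{BL}}]
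Let $D$ be bounded, open and connected, and let $0<\e<|D|$. Then \eqref{problem} has a minimizer. The nonnegative normalized first eigenfunction $\phi_\e$ of any minimizer is continuous in $D$, and $\{\phi_\e>0\}$ is a minimizer of measure $|D|-\e$. Moreover, $-\Delta\phi_\e\le\la_\e\phi_\e$ in $D$ in the sense of distributions, with equality in $\{\phi_\e>0\}$.
\end{proposition}

Besides the maximum principle, we use the following facts of linear elliptic theory, where $D$ is bounded and of class $C^{2,\alpha}$. The last two enter only in Lemma \ref{lem_lip}.
\begin{enumerate}[\rm(i)]
\item If $u\in H^1_0(D)$ and $\Delta u\in L^p(D)$, with $2\le p<\infty$, then $\norm{u}_{W^{2,p}(D)}\le C(p,D)\norm{\Delta u}_{L^p(D)}$ \cite[Theorem 9.15, Lemma 9.17]{GT}.
\item The Dirichlet problem for the Laplacian in $D$, with H\"older continuous right-hand side and smooth boundary datum, has a solution in $C^2(\overline D)$ \cite[Theorem 6.14]{GT}.
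\item If $u\ge0$ solves $-\Delta u=\la u$ in $B_d(x)$, with $\la\ge0$, then $\sup_{B_{d/2}(x)}u\le C\inf_{B_{d/2}(x)}u$, where $C$ depends only on $N$ and on an upper bound for $\la d^2$ \cite[Theorem 8.20, Corollary 8.21]{GT}.
\item If $u\in C^2(B_r(x))$, then $|\nabla u(x)|\le C(N)\big(r^{-1}\sup_{B_r(x)}|u|+r\sup_{B_r(x)}|\Delta u|\big)$ \cite[Theorem 3.9]{GT}.
\end{enumerate}

\begin{remark}\label{rem_H10}
If $w\in H^1(D)\cap C(\overline D)$ is nonnegative and vanishes on $\partial D$, then $w\in H^1_0(\{w>0\})$. Indeed, for $s>0$ the function $(w-s)^+$ has compact support in $\{w>0\}$, and it converges to $w$ in $H^1(D)$ as $s\to0^+$.
\end{remark}

\end{document}
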